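\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ntt}[thm]{Notation}
\newtheorem*{thm*}{Theorem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cat}{{}^\frown}

\begin{document}

\title[A short proof of operator reduction in $R_\alpha^p$ spaces]{Random permutations in Bourgain-Rosenthal-Schechtman spaces: a short proof of the operator reduction theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Bourgain-Rosenthal-Schechtman spaces, distributional embedding, random permutation, factorization property}

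\subjclass[2020]{46B09, 46B25, 46E30, 47A68}

\begin{abstract}
Konstantos and Motakis proved that a distributional embedding scheme reduces any operator on a limit Bourgain-Rosenthal-Schechtman space $R_\alpha^{p,0}$, with arbitrarily small error, to a scalar FDD-diagonal operator whose entries are averages of the original diagonal entries. We give a short proof of this theorem. The joint distribution of the standard basis is characterized by two elementary conditions, and every scheme preserves them. Independent random permutations of dyadic intervals then make the operator almost scalar on each block in a single step, the scalar being a normalized trace.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix $1<p<\infty$ and write $q$ for the conjugate exponent. For $p\neq2$, the classical list of complemented subspaces of $L_p=L_p[0,1]$ was enlarged by Rosenthal's space $X_p$ in 1970 \cite{R} and by Schechtman's infinite family in 1975 \cite{Sch}. In 1981, Bourgain, Rosenthal, and Schechtman \cite{BRS} found uncountably many isomorphism types in a hierarchy $(R_\alpha^p)_{\alpha<\omega_1}$, which is built from the constants by disjoint sums at successor ordinals and independent sums at limit ordinals. The isomorphic classification of this hierarchy is due to Alspach \cite{Al}.

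A basis of a Banach space has the factorization property if the identity factors through every operator whose diagonal entries are bounded away from zero. Questions of this kind go back to Andrew's work on the Haar system \cite{An}. Konstantos and Motakis studied them for the mean-zero parts $R_\alpha^{p,0}$ of the above spaces, first for $\alpha=\omega$ \cite{KM1} and then in general \cite{KM2}. They grouped the standard basis of $R_\alpha^{p,0}$ into a finite-dimensional decomposition (FDD) $(X_\lambda)_{\lambda\in\cT_\alpha}$ indexed by a tree. They also introduced combinatorial objects $\Psi$, called distributional embedding schemes, that induce distribution-preserving operators $T_\Psi$ with formal adjoints $T_\Psi^\dagger$. All of these notions are defined below. The main theorem of \cite{KM2} (Theorem 7.8 there) reads as follows.

\begin{thm*}
Suppose that $\alpha<\omega_1$ is a limit ordinal, $T$ is a bounded linear operator on $R_\alpha^{p,0}$, and $\varepsilon>0$. Then one can find a distributional embedding scheme $\Psi$ of $R_\alpha^{p,0}$ into itself and a bounded operator $D$ on $R_\alpha^{p,0}$, acting on each $X_\lambda$ as multiplication by a scalar $d_\lambda$, with
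\[\big\|T_\Psi^\dagger TT_\Psi-D\big\|<\varepsilon.\]
Each $d_\lambda$ is the arithmetic mean of the diagonal entries of $T$ over a finite subset of the standard basis.
\end{thm*}

Subsequent work includes Sampedro's classification of the distributional self-embeddings of $R_\omega^{p,0}$ \cite{Sa}, the SHAI property of the hierarchy \cite{K}, and its extension to rearrangement-invariant and Hardy spaces \cite{KMS}. We are not aware of a proof of the theorem different from the original one. The purpose of this paper is to give a short proof, obtained by replacing the two long parts of the argument in \cite{KM2}.

The first simplification, in Sections \ref{sec:spaces} and \ref{sec:schemes}, concerns the fact that $T_\Psi$ preserves distributions. In \cite[Sections 5 and 6]{KM2} this is shown by developing measure identities for schemes, deriving three kinds of subschemes, and taking $T_\Psi$ apart in a transfinite induction. We instead view $X_\lambda$ as a space of functions of a single finite-valued random variable $\xi_\lambda$. The parent of $\lambda$ decides whether $\xi_\lambda$ is active, and an active variable is uniformly distributed given the earlier ones. These two rules determine the joint distribution, and one checks directly that a scheme preserves them. This is a tree version of the familiar fact that a faithful Haar system is distributed like the Haar system (see, e.g., \cite{LMMS}).

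The second simplification, in Section \ref{sec:reduction}, concerns the finite-dimensional stabilization. In \cite[Section 7]{KM2}, random signs are chosen for one Haar function at a time to make the operator almost diagonal. A second theorem, \cite[Theorem 6.5]{KM1}, then passes from a diagonal operator to a scalar; see \cite{Sp} for a related two-stage argument. We randomize a whole block at once, by adding many disjoint copies of it and permuting the atoms of each copy independently. The symmetric group acts irreducibly on mean-zero functions, so the expected compression of the operator is already scalar. One variance estimate finishes the stabilization, and the second theorem is not needed.

Several ingredients are borrowed. The framework, the form of the sets $\cM_\lambda$ in \eqref{eq:M}, the block-by-block recursion, and the deduction of the factorization property come from \cite{KM2}. The variance estimate adapts Lechner's estimate for random signs \cite{L}, which also underlies \cite[Lemma 7.2]{KM2}. The computation of the mean is an instance of Schur's lemma. Finite groups of dyadic tree automorphisms, which preserve the levels of the Haar system, are used to extract averaged traces of operators on $L_1^0$ in \cite[Section 9]{AA}.

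No result of \cite{KM2} is assumed. Besides textbook facts, we quote two theorems. The complementation theorem of \cite{BRS} serves only to define $T_\Psi^\dagger$, and Burkholder's theorem \cite{B} is needed only for the corollary on factorization.

\section{Notation and concepts}

This section fixes notation, mostly that of \cite{KM2}, and records the form of the distributional embeddings from which everything else is built.

Scalars are real, and relations between sets or functions hold up to null sets. We write $|A|$ for Lebesgue measure, $\langle g,f\rangle=\int_0^1gf$, and $[f=x]$ for the set on which $f$ equals $x$.

\begin{ntt}
Let $\cD^n$ be the set of half-open dyadic subintervals of $[0,1)$ of length $2^{-n}$, and let $\cD_n=\cD^0\cup\dots\cup\cD^n$.
\begin{enumerate}[label=(\alph*)]
\item The Haar function $h_I$ is $1$ on the left half of $I$, $-1$ on the right half, and $0$ elsewhere.
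\item $L_p^n$ consists of the functions that are constant on each member of $\cD^n$. Its mean-zero part $L_p^{n,0}$ has the orthogonal basis $(h_I)_{I\in\cD_{n-1}}$ and dimension $2^n-1$.
\item We also regard $f\in L_p^n$ as a function on the finite set $\cD^n\cup\{*\}$, where $*$ is an extra symbol and $f(*)=0$.
\item $\varphi_I$ is the increasing affine map of $I$ onto $[0,1)$. For $f\in L_p$, the function $T_If$ equals $f\circ\varphi_I$ on $I$ and $0$ elsewhere.
\end{enumerate}
\end{ntt}

\begin{dfn}
A linear map $J$ between subspaces of $L_p$ is a \emph{distributional embedding} if $Jf$ and $f$ have the same distribution for each $f$ in its domain.
\end{dfn}

\begin{rem}\label{rem:composition}
By the Cram\'er-Wold theorem, such a map also preserves joint distributions. This has two standard consequences (compare \cite[Section 2]{KMS} and \cite[Section 2]{Sa}).
\begin{enumerate}[label=(\alph*)]
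\item A distributional embedding $J:L_p\to L_p$ has the form $Jf=f\circ\varphi$, where $\varphi=Ju$ and $u(t)=t$. Indeed, $(Ju,Jf)$ is distributed like $(u,f)$, so it takes its values in the graph of $f$. The map $\varphi$ is measure-preserving.
\item The distributional embeddings $J:L_p^{n,0}\to L_p^{k,0}$ are the maps $Jf=f\circ j$, where $j:\cD^k\to\cD^n$ has fibers of equal size. Indeed, the vector $(h_K)_{K\in\cD_{n-1}}$ takes $2^n$ different values, one on each $I\in\cD^n$, and $(Jh_K)_{K\in\cD_{n-1}}$ has the same distribution. Let $j(P)=I$ if the second vector takes on $P$ the value that the first takes on $I$. The converse is clear.
\end{enumerate}
\end{rem}

\section{The spaces $R_\alpha^{p,0}$ and their decompositions}\label{sec:spaces}

We recall the spaces of \cite{BRS} and the trees of \cite{KM2}. We then attach a random variable to every node and characterize the joint distribution of these variables.

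\subsection{The spaces $R_\alpha^{p}$}

For each limit ordinal $\alpha<\omega_1$, choose distributional embeddings $T_\beta^\alpha:L_p\to L_p$, $\beta<\alpha$, whose ranges are independent. By Remark \ref{rem:composition}, $T_\beta^\alpha f=f\circ\varphi_\beta^\alpha$ for independent measure-preserving maps $\varphi_\beta^\alpha$, $\beta<\alpha$.

\begin{dfn}
Starting from the space $R_0^p$ of constant functions, put
\[R_{\alpha+1}^p=T_{[0,1/2)}(R_\alpha^p)+T_{[1/2,1)}(R_\alpha^p).\]
For a limit ordinal $\alpha$, let $R_\alpha^p$ be the closed span of the spaces $T_\beta^\alpha(R_\beta^p)$, $\beta<\alpha$. The mean-zero part of $R_\alpha^p$ is denoted by $R_\alpha^{p,0}$.
\end{dfn}

The next theorem is from \cite{BRS}. An explicit formulation for $R_\alpha^p$ is \cite[Theorem 4.6]{KM1}, and subtracting the mean gives the version stated here.

\begin{thm}\label{thm:BRS}
For $\alpha<\omega_1$, the orthogonal projection of $L_2$ onto the $L_2$-closure of $R_\alpha^{p,0}\cap L_2$ agrees on $L_2\cap L_p$ with a bounded projection $\Pi$ of $L_p$ onto $R_\alpha^{p,0}$.
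\end{thm}

\subsection{The trees $\cT_\alpha$}

The nodes of $\cT_\alpha$ are finite sequences of ordinals and dyadic intervals. We write $\cat$ for concatenation and $\lambda\sqsubseteq\mu$ if $\lambda$ is an initial segment of $\mu$.

\begin{dfn}\label{dfn:tree}
Put $\cT_0=\emptyset$. The sets $\cT_\alpha$ and the operators $T_\lambda:L_p\to L_p$, $\lambda\in\cT_\alpha$, are given by the following recursion.
\begin{enumerate}[label=(\alph*)]
\item Let $\alpha=\beta+n$, where $n\geq1$ and $\beta$ is zero or a limit ordinal. The nodes are $(\alpha)$ and the sequences $(\alpha,I)\cat\mu$ with $I\in\cD^n$ and $\mu\in\cT_\beta$. Put $T_{(\alpha)}=id$ and $T_{(\alpha,I)\cat\mu}=T_IT_\mu$.
\item Let $\alpha$ be a limit ordinal. The nodes are the sequences $(\alpha)\cat\mu$ with $\mu\in\cT_\beta$ and $\beta<\alpha$. Put $T_{(\alpha)\cat\mu}=T_\beta^\alpha T_\mu$.
\end{enumerate}
Write the last entry of a node $\lambda$ as $b(\lambda)+\kappa(\lambda)$, where $b(\lambda)$ is zero or a limit ordinal and $\kappa(\lambda)$ is a positive integer. Let $\theta_\lambda$ be the product of the lengths of the intervals that occur in $\lambda$, and put
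\[X_\lambda=T_\lambda\big(L_p^{\kappa(\lambda),0}\big),\qquad h_I^\lambda=T_\lambda h_I\quad(I\in\cD_{\kappa(\lambda)-1}).\]
\end{dfn}

\begin{rem}\label{rem:tree}
The following facts can be read off from the recursion.
\begin{enumerate}[label=(\alph*)]
\item The \emph{roots}, or minimal nodes, of $\cT_\alpha$ are the strictly decreasing sequences of ordinals, starting with $\alpha$, whose last entry is a successor and whose other entries are limits. A root $\lambda$ has $\theta_\lambda=1$.
\item The immediate successors of $\lambda_0$ are the sequences $\lambda=\lambda_0\cat I\cat\nu$, where $I\in\cD^{\kappa(\lambda_0)}$ and $\nu$ is a root of $\cT_{b(\lambda_0)}$. We call such a $\lambda$ a \emph{child of $\lambda_0$ along $I$}. It satisfies $\theta_\lambda=|I|\theta_{\lambda_0}$.
\item The tree is countable and each node has finitely many predecessors. We can therefore fix an enumeration $\lambda_1,\lambda_2,\dots$ of $\cT_\alpha$ in which every node comes after its predecessors.
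\item The spaces $X_\lambda$, $\lambda\in\cT_\alpha$, have closed span $R_\alpha^{p,0}$. Indeed, every $R_\beta^p$ contains the constants. Hence $R_{\beta+n}^{p,0}=L_p^{n,0}+\sum_{I\in\cD^n}T_I(R_\beta^{p,0})$, and for limit $\alpha$ the spaces $T_\beta^\alpha(R_\beta^{p,0})$ have closed span $R_\alpha^{p,0}$.
\end{enumerate}
\end{rem}

\subsection{Coordinate systems}

We define $\xi_\lambda:[0,1]\to\cD^{\kappa(\lambda)}\cup\{*\}$ by following the two cases of Definition \ref{dfn:tree}. In case (a), $\xi_{(\alpha)}(t)$ is the member of $\cD^n$ containing $t$, while $\xi_{(\alpha,I)\cat\mu}$ equals $\xi_\mu\circ\varphi_I$ on $I$ and $*$ elsewhere. In case (b), $\xi_{(\alpha)\cat\mu}=\xi_\mu\circ\varphi_\beta^\alpha$. Comparing the two recursions gives
\begin{equation}\label{eq:xi}
T_\lambda f=f(\xi_\lambda),\qquad f\in L_p^{\kappa(\lambda)}.
\end{equation}
In particular, $A_\lambda=[\xi_\lambda\neq*]$ is the support of $X_\lambda$.

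\begin{dfn}
A family of random variables $\eta_\lambda:[0,1]\to\cD^{\kappa(\lambda)}\cup\{*\}$, $\lambda\in\cT_\alpha$, is a \emph{coordinate system} if the following hold for every $\lambda$.
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} The set $[\eta_\lambda\neq*]$ is $[0,1]$ if $\lambda$ is a root, and it is $[\eta_{\lambda_0}=I]$ if $\lambda$ is a child of $\lambda_0$ along $I$.
\item\label{C2} If an event $E$ is determined by finitely many $\eta_\nu$ with $\nu\not\sqsupseteq\lambda$, then $|E\cap[\eta_\lambda=K]|$ is the same for all $K\in\cD^{\kappa(\lambda)}$.
\end{enumerate}
\end{dfn}

\begin{prop}\label{prop:coordinates}
The family $(\xi_\lambda)_{\lambda\in\cT_\alpha}$ is a coordinate system, and all coordinate systems on $\cT_\alpha$ have the same joint distribution.
\end{prop}

\begin{proof}
We prove the first assertion by induction on $\alpha$. In \ref{C2} we may assume, by additivity, that $E$ prescribes the values of finitely many variables.

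Let $\alpha=\beta+n$ be as in case (a). Both conditions are clear at $(\alpha)$, since every node extends it. Let $\lambda=(\alpha,I)\cat\mu$. If $\mu$ is a root, then $A_\lambda=I=[\xi_{(\alpha)}=I]$. Otherwise \ref{C1} is the pullback under $\varphi_I$ of \ref{C1} at $\mu$. The variables whose index does not begin with $(\alpha,I)$ are constant on $I$. Hence $E\cap I=\varphi_I^{-1}(E')$ for an event $E'$ as in \ref{C2} at $\mu$, and
\[|E\cap[\xi_\lambda=K]|=|I|\,|E'\cap[\xi_\mu=K]|.\]

Let $\alpha$ be a limit ordinal and $\lambda=(\alpha)\cat\mu$ with $\mu\in\cT_\beta$. Condition \ref{C1} is pulled back by $\varphi_\beta^\alpha$. Moreover, $E=F\cap(\varphi_\beta^\alpha)^{-1}(E')$, where $F$ is independent of $\varphi_\beta^\alpha$ and $E'$ is as in \ref{C2} at $\mu$. Thus
\[|E\cap[\xi_\lambda=K]|=|F|\,|E'\cap[\xi_\mu=K]|.\]
In both cases the right-hand side does not depend on $K$.

For the second assertion, let $(\eta_\lambda)$ be a coordinate system and consider
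\[E=[\eta_{\lambda_1}=x_1,\dots,\eta_{\lambda_{m-1}}=x_{m-1}].\]
By \ref{C1}, either $\eta_{\lambda_m}=*$ throughout $E$ or $\eta_{\lambda_m}\neq*$ throughout $E$, and the values $x_1,\dots,x_{m-1}$ decide which. In the latter case, \ref{C2} says that $\eta_{\lambda_m}$ divides $E$ into $2^{\kappa(\lambda_m)}$ parts of equal measure. By induction on $m$, the distribution of $(\eta_{\lambda_1},\dots,\eta_{\lambda_m})$ does not depend on the system.
\end{proof}

\begin{rem}\label{rem:basis}
Applying \ref{C1} and \ref{C2} along a branch, we obtain
\begin{equation}\label{eq:supports}
|A_\lambda|=\theta_\lambda,\qquad\text{and}\qquad A_\mu\subset[\xi_\lambda=I]\ \text{ whenever }\lambda\cat I\sqsubseteq\mu.
\end{equation}
List the functions $h_I^{\lambda_m}$ as $e_1,e_2,\dots$, by increasing $m$ and in the usual Haar order for fixed $m$. On each atom generated by $\xi_{\lambda_1},\dots,\xi_{\lambda_{m-1}}$, the family $(h_I^{\lambda_m})_I$ either vanishes or is distributed like $(h_I)_I$. So $(e_s)$ is a martingale difference sequence. It is therefore orthogonal and a Schauder basis of $R_\alpha^{p,0}$, called the \emph{standard basis}, with coefficient functionals $\|e_s\|_2^{-2}\langle e_s,\cdot\rangle$ (compare \cite[Proposition 2.8]{BRS}). The \emph{diagonal entries} of an operator $T$ are the numbers $\|e_s\|_2^{-2}\langle e_s,Te_s\rangle$.
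\end{rem}

\begin{ntt}
The \emph{formal adjoint} of a distributional embedding $J$ of $R_\alpha^{p,0}$ into itself is the bounded operator $J^\dagger$ on $R_\alpha^{p,0}$ characterized by
\begin{equation}\label{eq:adjoint}
\langle e_s,J^\dagger f\rangle=\langle Je_s,f\rangle\qquad\text{for all }s\text{ and all }f\in R_\alpha^{p,0}.
\end{equation}
To see that it exists, note that $|\langle Jg,f\rangle|\leq\|g\|_q\|f\|_p$ for $g$ in the linear span of $(e_s)$. By the Hahn-Banach theorem, the functional $g\mapsto\langle Jg,f\rangle$ is represented by some $u\in L_p$ with $\|u\|_p\leq\|f\|_p$. Take $J^\dagger f=\Pi u$, with $\Pi$ as in Theorem \ref{thm:BRS}.
\end{ntt}

\section{Distributional embedding schemes}\label{sec:schemes}

We recall \cite[Definition 5.3]{KM2} and show that every scheme produces a coordinate system. Proposition \ref{prop:coordinates} then implies that the induced operator preserves distributions.

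\begin{dfn}\label{dfn:scheme}
Let $1\leq\alpha,\beta<\omega_1$. Suppose that to each $\lambda\in\cT_\alpha$ we have assigned a finite set $\cM_\lambda\subset\cT_\beta$ and distributional embeddings
\[J_\mu:L_p^{\kappa(\lambda),0}\to L_p^{\kappa(\mu),0},\qquad J_\mu f=f\circ j_\mu\qquad(\mu\in\cM_\lambda).\]
These data form a \emph{distributional embedding scheme} $\Psi$ of $R_\alpha^{p,0}$ into $R_\beta^{p,0}$ under the following conditions.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} For each $\lambda$, the sets $A_\mu$, $\mu\in\cM_\lambda$, are disjoint and $\sum_{\mu\in\cM_\lambda}\theta_\mu=\theta_\lambda$.
\item\label{S2} For incomparable $\lambda$ and $\lambda'$, no member of $\cM_\lambda$ is comparable to a member of $\cM_{\lambda'}$.
\item\label{S3} If $\lambda$ is a child of $\lambda_0$ along $I$, then each $\mu\in\cM_\lambda$ extends some $\mu_0\cat P$ with $\mu_0\in\cM_{\lambda_0}$ and $j_{\mu_0}(P)=I$.
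\end{enumerate}
The induced linear map on the span of the spaces $X_\lambda$ is given by
\[T_\Psi T_\lambda f=\sum_{\mu\in\cM_\lambda}T_\mu J_\mu f,\qquad f\in L_p^{\kappa(\lambda),0}.\]
\end{dfn}

\begin{rem}
In \cite{KM2}, the condition $j_{\mu_0}(P)=I$ is written as $P\subset[J_{\mu_0}h_{\pi(I)}=\epsilon(I)]$, where $\pi(I)$ is the dyadic parent of $I$ and $\epsilon(I)$ is the value of $h_{\pi(I)}$ on $I$. The two forms agree, because $h_{\pi(I)}$ takes this value only on $I$.
\end{rem}

\begin{thm}\label{thm:scheme}
For every scheme $\Psi$, the map $T_\Psi$ extends to a distributional embedding of $R_\alpha^{p,0}$ into $R_\beta^{p,0}$.
\end{thm}

\begin{proof}
Using \ref{S1}, define $\eta_\lambda=j_\mu(\xi_\mu)$ on $A_\mu$ for $\mu\in\cM_\lambda$, and $\eta_\lambda=*$ elsewhere. By \eqref{eq:xi}, $T_\Psi$ sends $f(\xi_\lambda)$ to $f(\eta_\lambda)$ for $f\in L_p^{\kappa(\lambda),0}$. We show that $(\eta_\lambda)_{\lambda\in\cT_\alpha}$ is a coordinate system.

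To prove \ref{C2}, let $\lambda'\not\sqsupseteq\lambda$, $\mu\in\cM_\lambda$, and $\mu'\in\cM_{\lambda'}$. We claim that $\mu'\not\sqsupseteq\mu$. If $\lambda$ and $\lambda'$ are incomparable, this is \ref{S2}. Otherwise $\lambda'$ is a proper predecessor of $\lambda$, and iterating \ref{S3} gives a proper predecessor $\mu''\in\cM_{\lambda'}$ of $\mu$. If $\mu\sqsubseteq\mu'$, then $\mu'\neq\mu''$ and $A_{\mu'}\subset A_{\mu''}$, contrary to \ref{S1}.

Consequently, an event $E$ as in \ref{C2} for $\eta_\lambda$ is also as in \ref{C2} for every $\xi_\mu$ with $\mu\in\cM_\lambda$. Since the fibers of each $j_\mu$ have equal size, the quantity
\[|E\cap[\eta_\lambda=K]|=\sum_{\mu\in\cM_\lambda}\ \sum_{P\in j_\mu^{-1}(K)}|E\cap[\xi_\mu=P]|\]
does not depend on $K$.

To prove \ref{C1}, note that $[\eta_\lambda\neq*]$ has measure $\theta_\lambda$ by \ref{S1}. This settles the case of a root. If $\lambda$ is a child of $\lambda_0$ along $I$, then \ref{S3} and \eqref{eq:supports} give $[\eta_\lambda\neq*]\subset[\eta_{\lambda_0}=I]$. By \ref{C2}, the larger set has measure $|I|\theta_{\lambda_0}=\theta_\lambda$, so the two sets are equal.

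By Proposition \ref{prop:coordinates}, $T_\Psi$ preserves the distribution of every finite sum $\sum_\lambda f_\lambda(\xi_\lambda)$. It thus extends to an isometry on $R_\alpha^{p,0}$. The extension preserves distributions because convergence in $L_p$ implies convergence in distribution.
\end{proof}

\section{The orthogonal reduction to a scalar FDD-diagonal operator}\label{sec:reduction}

We first show that an operator is almost scalar on a sum of many disjoint, randomly permuted copies of $L_p^{n,0}$. Applying this once at each node of $\cT_\alpha$ proves the main theorem.

\subsection{A one-step finite-dimensional stabilization}

Throughout this subsection, $\E$ denotes expectation over the permutations.

\begin{lem}\label{lem:random}
Let $X$ be a subspace of $L_p$ and $T:X\to L_p$ a bounded operator. Let $B_1,\dots,B_N$ be disjoint sets of measure at most $1/N$, and let $U_1,\dots,U_N:L_p^{n,0}\to X$ be linear maps with $|U_if|\leq\|f\|_\infty\chi_{B_i}$ for all $f$. For independent, uniformly distributed permutations $\sigma_1,\dots,\sigma_N$ of $\cD^n$, put
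\[Sf=\sum_{i=1}^NU_i(f\circ\sigma_i),\qquad c=\frac1{2^n-1}\sum_{i=1}^N\sum_{I\in\cD_{n-1}}\frac{\langle U_ih_I,TU_ih_I\rangle}{|I|}.\]
Then the following hold for all $f,g\in L_p^{n,0}$ with $\|f\|_\infty,\|g\|_\infty\leq1$.
\begin{enumerate}[label=(\alph*)]
\item\label{linear} $\E\langle u,Sf\rangle^2\leq\|u\|_r^2\,N^{1/r-1}$ whenever $1<r<\infty$ and $u\in L_r$.
\item\label{bilinear} $\E\big(\langle Sg,TSf\rangle-c\langle g,f\rangle\big)^2\leq2\|T\|^2N^{-1/q}$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $f_i=U_i(f\circ\sigma_i)$ and $g_i=U_i(g\circ\sigma_i)$. These random vectors depend only on $\sigma_i$ and are bounded in modulus by $\chi_{B_i}$. Since $f$ and $g$ have integral zero, $\E f_i=\E g_i=0$. Independence and H\"older's inequality give
\[\E\langle u,Sf\rangle^2=\sum_i\E\langle u,f_i\rangle^2\leq\sum_i\Big(\int_{B_i}|u|\Big)^2\leq\|u\|_rN^{1/r-1}\|u\|_1,\]
which proves \ref{linear}. For \ref{bilinear}, write $\langle Sg,TSf\rangle=\sum_{i,l}a_{il}$, where $a_{il}=\langle g_i,Tf_l\rangle$.

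\emph{The mean.} If $i\neq l$, then $\E a_{il}=0$. The term $a_{ii}$ is a linear combination of the products $g(\sigma_iP)f(\sigma_iQ)$, $P,Q\in\cD^n$, with coefficients depending only on $U_i$ and $T$. Because $f$ has integral zero,
\[\E\,g(\sigma_iP)f(\sigma_iQ)=\begin{cases}\langle g,f\rangle,&P=Q,\\-\langle g,f\rangle/(2^n-1),&P\neq Q.\end{cases}\]
Hence there is a constant $c_i$ such that
\[\E\big\langle U_i(g\circ\sigma_i),TU_i(f\circ\sigma_i)\big\rangle=c_i\langle g,f\rangle\qquad\text{for all }f,g\in L_p^{n,0}.\]
Sum this identity as $f=g$ runs through the orthonormal basis $(|I|^{-1/2}h_I)_{I\in\cD_{n-1}}$. Composition with $\sigma_i$ yields another orthonormal basis, and the trace of a bilinear form is the same in all orthonormal bases. Therefore
\[(2^n-1)c_i=\sum_{I\in\cD_{n-1}}|I|^{-1}\langle U_ih_I,TU_ih_I\rangle,\]
and so $\E\langle Sg,TSf\rangle=c\langle g,f\rangle$.

\emph{The variance.} If $\{i,l\}\neq\{i',l'\}$, then some permutation occurs in just one of $a_{il}$ and $a_{i'l'}$. Averaging over it replaces that term by its mean and leaves the other unchanged, so the two are uncorrelated. It follows that
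\[\operatorname{Var}\Big(\sum_{i,l}a_{il}\Big)=\sum_i\operatorname{Var}(a_{ii})+\sum_{i<l}\operatorname{Var}(a_{il}+a_{li})\leq2\,\E\sum_{i,l}a_{il}^2.\]
For every outcome and every $i$ we have, with suitable signs,
\[|a_{il}|\leq\|T\|\,\|g_i\|_q\|f_l\|_p\leq\frac{\|T\|}N,\qquad\sum_l|a_{il}|=\Big\langle g_i,T\sum_l\pm f_l\Big\rangle\leq\frac{\|T\|}{N^{1/q}},\]
where the last step uses $|\sum_l\pm f_l|\leq1$. Multiplying these bounds and summing over $i$ gives $\sum_{i,l}a_{il}^2\leq\|T\|^2N^{-1/q}$.
\end{proof}

\subsection{The construction of the scheme}

The assumption that $\alpha$ is a limit ordinal enters through the following operation, which supplies blocks of arbitrarily large dimension.

\begin{ntt}
Let $\nu$ be a root of $\cT_\gamma$, where $\gamma$ is a limit ordinal, and let $k\geq1$. We write $\nu[k]$ for the sequence obtained by changing the last entry of $\nu$ to $b(\nu)+k$. The preceding entry is a limit ordinal greater than $b(\nu)$, so $\nu[k]$ is again a root of $\cT_\gamma$.
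\end{ntt}

\begin{proof}[Proof of the main theorem]
Let $\lambda(s)$ be the node with $e_s\in X_{\lambda(s)}$. We construct $\Psi$ and $(d_\lambda)$ so that the vectors $\tilde e_s=T_\Psi e_s$ and the numbers
\[r_{st}=\langle\tilde e_s,T\tilde e_t\rangle-d_{\lambda(t)}\langle e_s,e_t\rangle\]
satisfy
\begin{equation}\label{eq:goal}
|r_{st}|<\varepsilon\,2^{-s-t}\|e_s\|_2^2\|e_t\|_2^2\qquad(s,t\geq1).
\end{equation}
We treat the nodes $\lambda_1,\lambda_2,\dots$ in turn and choose integers $0=k_0<k_1<k_2<\cdots$ along the way. The recursion maintains \ref{S1}, \ref{S3}, and the following property: all $\mu\in\cM_{\lambda_m}$ have $b(\mu)=b(\lambda_m)$, $\kappa(\mu)=k_m$, and the same value of $\theta_\mu$.

Suppose that the nodes before $\lambda=\lambda_m$ have been treated. Put $n=\kappa(\lambda)$ and let $k>\max\{n,k_{m-1}\}$ be an integer, to be fixed in Step 3.

\smallskip
\emph{Step 1: the set $\cM_\lambda$.} If $\lambda$ is a root, let $\cM_\lambda=\{\lambda[k]\}$, which has the required properties. If $\lambda=\lambda_0\cat I\cat\nu$ is a child of $\lambda_0$, let
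\begin{equation}\label{eq:M}
\cM_\lambda=\big\{\mu_0\cat P\cat\nu[k]:\mu_0\in\cM_{\lambda_0},\ P\in j_{\mu_0}^{-1}(I)\big\}.
\end{equation}
Since $b(\mu_0)=b(\lambda_0)$, the sequence $\mu_0\cat P\cat\nu[k]$ is a child of $\mu_0$ along $P$, and its last entry is $b(\lambda)+k$. By \ref{C1}, its support is $[\xi_{\mu_0}=P]$. These supports are disjoint, they have the same measure $\theta_{\mu_0}|P|$, and their total measure is $|I|\theta_{\lambda_0}=\theta_\lambda$. So the required properties hold in this case too.

\smallskip
\emph{Step 2: the maps $J_\mu$ and the scalar $d_\lambda$.} Consider the $N=2^{k-n}\,\#\cM_\lambda$ operators
\[U_{\mu,K}=T_\mu T_K:L_p^{n,0}\to X_\mu\qquad(\mu\in\cM_\lambda,\ K\in\cD^{k-n}).\]
They satisfy the hypothesis of Lemma \ref{lem:random} with the disjoint sets $B_{\mu,K}=[T_\mu\chi_K=1]$, each of measure $\theta_\mu|K|=\theta_\lambda/N$. Take independent uniform permutations $\sigma_{\mu,K}$ of $\cD^n$ and set
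\[J_\mu f=\sum_{K\in\cD^{k-n}}T_K(f\circ\sigma_{\mu,K}).\]
On each $K$, the function $J_\mu f$ is a rescaled rearrangement of $f$. Thus $J_\mu:L_p^{n,0}\to L_p^{k,0}$ is a distributional embedding for every outcome. The operator $S$ of the lemma is $\sum_{\mu\in\cM_\lambda}T_\mu J_\mu$, so $\tilde e_s=Sh_L$ when $e_s=h_L^\lambda$.

With $c$ as in the lemma, put $d_\lambda=c/\theta_\lambda$. The vectors $U_{\mu,K}h_L$, $L\in\cD_{n-1}$, are $N(2^n-1)$ distinct members of the standard basis, and $\|U_{\mu,K}h_L\|_2^2=|L|\theta_\lambda/N$. Hence
\[d_\lambda=\frac1{N(2^n-1)}\sum_{\mu,K,L}\frac{\langle U_{\mu,K}h_L,TU_{\mu,K}h_L\rangle}{\|U_{\mu,K}h_L\|_2^2}\]
is the arithmetic mean of the corresponding diagonal entries of $T$.

\smallskip
\emph{Step 3: the choice of $k$ and of the permutations.} We must secure \eqref{eq:goal} for the pairs $(s,t)$ such that one of $\lambda(s),\lambda(t)$ is $\lambda$ and the other is $\lambda$ or an earlier node. This is a finite set of pairs that does not depend on $k$. For each of them, $\E r_{st}^2\to0$ as $k\to\infty$:
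\begin{itemize}
\item If $\lambda(s)=\lambda(t)=\lambda$, use Lemma \ref{lem:random}\,\ref{bilinear} and the identity $c\langle h_L,h_{L'}\rangle=d_\lambda\langle h_L^\lambda,h_{L'}^\lambda\rangle$.
\item If $\lambda(t)$ is earlier, then $r_{st}=\langle u,\tilde e_s\rangle$ for the fixed function $u=T\tilde e_t\in L_p$. Use Lemma \ref{lem:random}\,\ref{linear}.
\item If $\lambda(s)$ is earlier, then $r_{st}=\langle u,\tilde e_t\rangle$, where $u\in L_q$ represents a Hahn-Banach extension of the fixed functional $\langle\tilde e_s,T\,\cdot\,\rangle$. Use Lemma \ref{lem:random}\,\ref{linear} again.
\end{itemize}
By Chebyshev's inequality, for large $k$ some outcome satisfies all these instances of \eqref{eq:goal}. Fix such a $k=k_m$ and such an outcome. This completes the recursion.

\smallskip
\emph{Step 4: conclusion.} We check \ref{S2}. The sets $\cM_\lambda$ are pairwise disjoint, because the $k_m$ are distinct. By Step 1, $\cM_\lambda$ consists of a root when $\lambda$ is a root, and of children of members of $\cM_{\lambda_0}$ when $\lambda$ is a child of $\lambda_0$. Hence a node $\mu'\sqsubseteq\mu\in\cM_\lambda$ belongs to $\cM_{\lambda'}$ for some $\lambda'\sqsubseteq\lambda$, and to none of the other sets. This gives \ref{S2}. So $\Psi$ is a scheme, and $T_\Psi$ is a distributional embedding by Theorem \ref{thm:scheme}.

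Since $|e_s|\leq1$ for all $s$, \eqref{eq:goal} shows that the series of rank-one operators
\[\Delta=\sum_{s,t}\frac{r_{st}}{\|e_s\|_2^2\|e_t\|_2^2}\,\langle e_t,\cdot\rangle\,e_s\]
converges absolutely and that $\|\Delta\|<\varepsilon$. Orthogonality gives $\langle e_s,\Delta e_t\rangle=r_{st}$. By \eqref{eq:adjoint}, the bounded operator $D=T_\Psi^\dagger TT_\Psi-\Delta$ satisfies
\[\langle e_s,De_t\rangle=\langle\tilde e_s,T\tilde e_t\rangle-r_{st}=d_{\lambda(t)}\langle e_s,e_t\rangle\qquad(s,t\geq1).\]
Thus $De_t=d_{\lambda(t)}e_t$ for every $t$, and $\|T_\Psi^\dagger TT_\Psi-D\|=\|\Delta\|<\varepsilon$.
\end{proof}

The factorization property now follows as in \cite{KM2}. We use Burkholder's theorem that martingale difference sequences are unconditional in $L_p$ for $1<p<\infty$ \cite[Theorem 9]{B}.

\begin{cor}
For every limit ordinal $\alpha<\omega_1$, the standard basis of $R_\alpha^{p,0}$ has the factorization property.
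\end{cor}

\begin{proof}
Let $T$ have diagonal entries $\tau_s$ with $\inf_s|\tau_s|>0$. By unconditionality, $Me_s=\tau_s^{-1}e_s$ defines a bounded operator, and all diagonal entries of $TM$ equal $1$. The main theorem, applied to $TM$ with $\varepsilon=1/2$, therefore gives $D=id$. So $V=T_\Psi^\dagger TMT_\Psi$ is invertible, and $id=(V^{-1}T_\Psi^\dagger)\,T\,(MT_\Psi)$.
\end{proof}

\end{document}
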